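\documentclass[11pt,oneside]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\tb}{\mathrm{tb}}

\begin{document}

\title{Hyperbolic knots bounding exotic ribbon disks with the same exterior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct infinitely many hyperbolic knots of genus one, each bounding infinitely many ribbon disks that have diffeomorphic exteriors and are topologically isotopic rel-boundary, but no two of which are smoothly isotopic, even if the boundary may move and local knots may be added. This strengthens the answer given by Meier and Zupan to a question of Hitt and Sumners; their knots are composite and their disks differ topologically. The same construction turns the twist-spun disks of any nontrivial knot into infinitely many topologically distinct ribbon disks with a common exterior and a common hyperbolic boundary.
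\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns the extent to which a slice disk in $B^4$ is determined by its boundary and its exterior. Hitt and Sumners asked whether infinitely many disks can share an exterior~\cite{HS}. Abe and Tange found such disks, with different boundary knots~\cite{AT}. Meier and Zupan then asked for examples with a fixed boundary, and provided them~\cite[Theorem~1.3]{MZ}. They showed that $Q_{p,q}=T_{p,q}\#\overline T_{p,q}$ bounds infinitely many non-isotopic fibered, homotopy-ribbon disks with diffeomorphic exteriors, and that infinitely many of these are ribbon if $q=2$. Diao's work on R-links has since added to the list of ribbon members for $Q_{3,2}$~\cite{Diao}.

These examples are special in two ways. The knots are connected sums of torus knots, whose $0$--surgeries are Seifert fibered. Moreover, the disks are distinguished by fundamental group data~\cite{MM}, so they already differ in the topological category.

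\begin{question}
Can a hyperbolic knot bound infinitely many non-isotopic ribbon disks with the same exterior? Can such disks be topologically indistinguishable?
\end{question}

We answer both questions at once, with knots of the least possible genus. Two disks $D$ and $D'$ are \emph{isotopic modulo local knotting} if $D\#S$ and $D'\#S'$ are isotopic for some $2$--knots $S$ and $S'$. Isotopies may move the boundary unless we say otherwise.

\begin{theorem}\label{thm:main}
There are infinitely many hyperbolic knots of genus one, each of which bounds an infinite family of ribbon disks in $B^4$ with the following properties.
\begin{enumerate}
\item The exteriors of the disks are all diffeomorphic, and have fundamental group $\Z$.
\item Any two of the disks are topologically isotopic rel-boundary.
\item No two of the disks are smoothly isotopic, even modulo local knotting.
\end{enumerate}
\end{theorem}

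The construction also gives topologically distinct disks. For this it accepts any nontrivial knot as input, and in particular any torus knot $T_{p,q}$, with no restriction on $q$.

\begin{theorem}\label{thm:top}
Let $J$ be a nontrivial knot with group $G$ and meridian $\mu$. There are infinitely many hyperbolic knots of genus one, each of which bounds an infinite family of ribbon disks in $B^4$ with the following properties.
\begin{enumerate}
\item The exteriors of the disks are all diffeomorphic, and have fundamental group $\langle G,a\mid a\mu^2a^{-1}=\mu\rangle$.
\item No two of the disks are topologically isotopic, even modulo local knotting.
\end{enumerate}
\end{theorem}

The following observation shows that the genus cannot be lowered, and that the hyperbolicity of the knot cannot be strengthened to that of its $0$--surgery.

\begin{proposition}\label{prop:finite}
Suppose that $K$ is the unknot or that $0$--surgery on $K$ is hyperbolic. Then $K$ bounds only finitely many isotopy classes of slice disks with any given exterior.
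\end{proposition}

Parts of these theorems are known when the condition on exteriors is dropped. Meier and A.~N.~Miller found fibered hyperbolic knots bounding infinitely many ribbon disks that are distinct modulo local knotting~\cite{MM}. Exotic pairs of disks are due to Akbulut~\cite{Akb} and Hayden~\cite{Hay}. The closest precedent for Theorem~\ref{thm:main} is the infinite exotic family of Guth, Hayden, Kang, and Park~\cite[Theorem~C]{GHKP}, which consists of the Whitehead doubles of the roll-spun disks for $4_1\#4_1$ and is detected using Gompf's infinite order cork~\cite{Gom17}. Those disks differ by symmetries of their boundary knot, so they become isotopic once the boundary may move. To obtain non-isotopic disks, both~\cite{GHKP} and~\cite{MM} add an invertible concordance, in the spirit of Akbulut and Ruberman~\cite{AR}. Neither result asserts that the new disks have diffeomorphic exteriors.

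There is a real conflict here. The twist-spun and roll-spun disks have the same exterior because they differ by twisting along a torus in the knot complement. Passing to a hyperbolic knot removes the unwanted symmetries by removing that torus. Our main idea is to move the torus first. We replace the knot by a genus one knot for which the twisting takes place along the capped-off Seifert surface in the $0$--surgery. We then reach a hyperbolic knot by a concordance that carries the Seifert surface along, so that the torus survives in the $0$--surgery. The twist is detected as in~\cite{MM} for Theorem~\ref{thm:top}, and by combining Gompf's embedding from~\cite{Gom17} with Weinstein handle attachments for Theorem~\ref{thm:main}.

Our knots are not generalized square knots, and they are not fibered. We do not settle whether $Q_{p,q}$ itself bounds infinitely many ribbon disks when $q\geq3$, or whether every disk in~\cite{MZ} is ribbon. The latter problem includes the disks arising from the links of Gompf, Scharlemann, and Thompson~\cite{GST}, which are tied to the Andrews--Curtis conjecture.

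\section{The disks $R_n$ and some background}\label{sec:background}

Manifolds and maps are smooth unless stated otherwise. For a knot $K$, we write $E(K)$ for its exterior, $\pi(K)$ for its group, and $Y_K$ for its $0$--surgery. For a slice disk $D$ bounded by $K$, we write $Z(D)$ for its exterior and $\pi(D)$ for $\pi_1(Z(D))$. Thus $\partial Z(D)=Y_K$, and $B^4$ is obtained from $Z(D)$ by attaching a $2$--handle with cocore $D$. The framed attaching circle is the core of the surgery solid torus in $Y_K$, and does not depend on $D$.

\subsection{Disks vs.\ their exteriors}

Two slice disks for $K$ are \emph{diffeomorphic} if a diffeomorphism of $B^4$ takes one to the other, and \emph{diffeomorphic rel-boundary} if this map can be chosen to be the identity on $S^3$. Isotopic disks are diffeomorphic, and disks that are diffeomorphic rel-boundary are isotopic~\cite[Proposition~2.1]{MZ}. We add the prefix ``LK'' when we allow connected sums with $2$--knots.

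\begin{lemma}\label{lem:ext}
Slice disks $D$ and $D'$ for $K$ are diffeomorphic rel-boundary if and only if there is a diffeomorphism $Z(D)\to Z(D')$ that is the identity on $Y_K$.
\end{lemma}

\begin{proof}
Such a diffeomorphism of exteriors extends by the identity over the $2$--handle. Conversely, a diffeomorphism rel-boundary can be isotoped to restrict to a bundle map between tubular neighborhoods $D^2\times D^2$ of the disks. Since $\mathrm{Diff}(D^2,\partial)$ is connected and $\pi_2(SO(2))=0$, a further isotopy rel $S^3$ makes this bundle map the identity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
The manifold $Y_K$ is either $S^1\times S^2$ or a hyperbolic Haken manifold, so its mapping class group is finite. Suppose that $\Phi_i\colon Z\to Z(D_i)$ are diffeomorphisms. Their restrictions $\partial Z\to Y_K$ fall into finitely many isotopy classes. If $\Phi_i$ and $\Phi_j$ give the same class, then $\Phi_j\Phi_i^{-1}$ can be isotoped to be the identity on $Y_K$. By Lemma~\ref{lem:ext}, the disks $D_i$ and $D_j$ are then isotopic.
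\end{proof}

For hyperbolic knots, it is enough to distinguish disks rel-boundary.

\begin{lemma}\label{lem:pigeon}
Let $\{D_n\}_{n\in\Z}$ be slice disks for a hyperbolic knot $K$. Suppose that each $D_n$ is LK-diffeomorphic rel-boundary to $D_m$ for only finitely many $m$. Then infinitely many of the disks are pairwise not LK-diffeomorphic.
\end{lemma}

\begin{proof}
It suffices to show that each LK-diffeomorphism class contains $D_m$ for only finitely many $m$. Suppose instead that there are diffeomorphisms
$$\Psi_m\colon(B^4,D\#S_m)\to(B^4,D_m\#S_m')$$
for a fixed $D$ and infinitely many $m$. The symmetry group $\pi_0\mathrm{Diff}(S^3,K)$ is finite~\cite[Chapter~10]{Kaw}, so we may assume that all the maps $\Psi_m|_{S^3}$ represent the same element. Given two of the indices, $i$ and $j$, add further local knots so that $\Psi_i$ and $\Psi_j$ both have domain $(B^4,D\#S_i\#S_j)$. This does not change their boundary values. The restriction of $\Psi_j\Psi_i^{-1}$ to $S^3$ is isotopic to the identity through diffeomorphisms of $(S^3,K)$, so it can be made the identity by a modification in a collar. Hence $D_i$ and $D_j$ are LK-diffeomorphic rel-boundary for all such $i$ and $j$, a contradiction.
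\end{proof}

\subsection{Torus twists}

Let $T=\R^2/\Z^2$ be a torus in a closed oriented $3$--manifold $Y$, with collar $T\times[-1,1]$, and let $u\in\Z^2=H_1(T)$. Choose a function $\chi$ with $\chi(z)=0$ for $z\leq-\frac18$ and $\chi(z)=1$ for $z\geq\frac18$. The \emph{twist along $T$ in the direction $u$} is the diffeomorphism $\tau$ of $Y$ given by $\tau(x,z)=(x+\chi(z)u,z)$ on the collar and by the identity elsewhere. If $\partial Z=Y$ and $W$ is a cobordism starting at $Y$, we write $Z\cup_{\tau^n}W$ for the result of gluing $x\in\partial Z$ to $\tau^n(x)\in\partial W$.

\begin{lemma}\label{lem:twist}
Suppose that an oriented cobordism $W$ from $Y$ to $Y'$ contains a neatly embedded copy of $T\times I$ that runs from $T$ to a torus in $Y'$. Then $Z\cup_{\tau^n}W$ is diffeomorphic to $Z\cup W$ for every $n$, by a map that is the identity on $Z$.
\end{lemma}

\begin{proof}
The formula for $\tau$, applied on a collar of $T\times I$, extends $\tau$ over $W$.
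\end{proof}

\subsection{The construction of the disks $R_n$}\label{subsec:construction}

Fix a nontrivial knot $J$ with group $G$, meridian $\mu$, and longitude $\lambda$. Let $K_0=J\#\overline J$, and let $P$ be its product ribbon disk. Set
$$Z_0=Z(P)=E(J)\times[-1,1],\qquad Y_0=\partial Z_0,\qquad T=\partial E(J)\times\{0\}.$$
We use $\partial E(J)\times[-1,1]$ as the collar of $T$. The $2$--handle that recovers $B^4$ may be attached along a thin neighborhood of $\gamma=\mu\times\{-\frac12\}$, with the product framing.

Let $\tau$ be the twist along $T$ in a direction $u\in\{\mu,\lambda\}$. Since $\tau$ is the identity near $\gamma$, it induces a diffeomorphism $f$ of $(S^3,K_0)$. This map is isotopic to the identity of $S^3$, so it has an extension $\overline f$ to $B^4$ that preserves the radial function. Let $P_n=\overline f^{\,n}(P)$. These ribbon disks are the twist-spun disks if $u=\mu$ and the roll-spun disks if $u=\lambda$. By construction, $\overline f^{\,n}$ gives a diffeomorphism $Z_0\to Z(P_n)$ that restricts to $\tau^n$ on $Y_0$.

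We now isotope $\gamma$ so that it crosses $T$. Let $H\subset Y_0$ be the solid torus obtained by multiplying an annular neighborhood of $\mu$ in $\partial E(J)$ by $[-1,1]$. Give it coordinates $(\theta,y,z)\in S^1\times[-1,1]\times[-1,1]$, so that $T\cap H=\{z=0\}$ and $\gamma=\{y=0,\ z=-\frac12\}$. We draw diagrams in the $(\theta,z)$--annulus. Laying this annulus flat in the plane embeds $H$ in $S^3$, and we define the \emph{zero framing} of a knot in $H$ to be its Seifert framing under this embedding. For $\gamma$, this is the product framing.

Let $w\subset H$ be a knot whose diagram consists of the horizontal strands $z=\frac14$ and $z=\frac34$, except near $\theta=0$, where one of the following happens.
\begin{itemize}
\item[(A)] The strands cross once, so that $w$ is a $2$--cable of $\mu$.
\item[(B)] The strands turn back and form a clasp with two positive crossings, so that $w$ is the untwisted positive Whitehead double of $\mu$.
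\end{itemize}
Join $\gamma$ to the strand $z=\frac14$ by a flat vertical band at $\theta=\pi$, and let $\gamma^*$ be the resulting band sum, with its zero framing.

The meridian disk $\{\theta=\pi\}$ of $H$ meets $\gamma^*$ once, in the strand $z=\frac34$. Therefore $\gamma^*$ is the core of $H$ with a local knot tied in it. This local knot is trivial, because the diagram of $\gamma^*$ has at most two crossings. So $\gamma^*$ is isotopic to $\gamma$ as a framed knot. Let
$$V=(Y_0\times[0,1])\cup h,$$
where $h$ is a $2$--handle attached along $\gamma^*\times\{1\}$. We fix an isotopy from $\gamma^*$ to $\gamma$. It identifies the upper boundary of $V$ with $S^3$. For every slice disk $D$ bounded by $K_0$, it identifies $Z(D)\cup V$ with $B^4$ in such a way that the cocore of $h$ is $D$.

The curve $\gamma^*$ meets $T$ in the two points where the sides of the band cross it. Let $\Delta\subset T\cap H$ be a small disk containing the arc in which the band meets $T$. Regard $T$ as lying in $Y_0\times\{1\}$, and define
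$$K_1=\partial\Delta,\qquad F_1=T\setminus\mathrm{Int}(\Delta).$$
The surface $F_1$ misses $\gamma^*$, so it is a genus one Seifert surface for $K_1$ in $S^3$. Let $\Delta'\subset T\times[0,1]$ be obtained by pushing the interior of $\Delta$ into $Y_0\times[0,1]$, and let $W_1$ be the exterior of $\Delta'$ in $V$. This is a cobordism from $Y_0$ to $Y_{K_1}$.

Finally, let $R_n$ denote the disk $\Delta'$, regarded as lying in $Z(P_n)\cup V=B^4$. It is a slice disk for $K_1$, and
\begin{equation}\label{eq:Rn}
Z(R_n)=Z_0\cup_{\tau^n}W_1.
\end{equation}

\begin{proposition}\label{prop:Rn}
The following hold.
\begin{enumerate}
\item Each $R_n$ is ribbon.
\item The cobordism $W_1$ contains a neatly embedded $T\times I$ that runs from $T$ to the capped-off Seifert surface $\widehat F_1\subset Y_{K_1}$.
\item The cobordism $W_1$ is obtained from $Y_0\times I$ by attaching a $1$--handle, with one foot on $\gamma$ and one on $w$, and then a $2$--handle. The $2$--handle is attached along the connected sum $\rho$ of $\gamma$ and $w$ formed through the $1$--handle, and its framing is the sum of their zero framings.
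\item In case \textup{(A)}, $\pi(R_n)\cong\langle G,a\mid a\mu^2a^{-1}=\mu\rangle$, and $\pi_1(Z_0)$ injects into this group. In case \textup{(B)}, $\pi(R_n)\cong\Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The disk $\Delta$ meets the attaching region of $h$ in two disks. They are parallel to the cocore of $h$, which is $P_n$. The rest of $\Delta$ is a pair of pants in $S^3$. So $R_n$ is obtained by joining two parallel copies of the ribbon disk $P_n$ with one band, and it has no local maxima.

(2) The disk $\Delta'$ cuts $T\times[0,1]$ into a ball and a copy of $T\times I$. The latter is disjoint from $h$. After a neighborhood of $\Delta'$ is removed, its upper boundary is the union of $F_1$ and a parallel copy of $\Delta'$, which is $\widehat F_1$.

(3) This is the dotted circle description of a $1$--handle~\cite[Section~5.4]{GS}. Removing $\Delta'$ from $Y_0\times[0,1]$ has the effect of attaching a $1$--handle with feet on the two sides of $\Delta$, and the band through $\Delta$ now runs over this $1$--handle. We slide the feet to the ends of the band. The knots $\gamma$ and $w$ have linking number zero when $H$ is embedded in $S^3$, so the zero framing of $\gamma^*$ is the sum of their zero framings.

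(4) By (2) and Lemma~\ref{lem:twist}, we may assume $n=0$. The band orients $\gamma$ and the lower strand of $w$ in opposite directions. So if $a$ is the generator given by the $1$--handle, then $\rho$ represents $\mu a\mu^{-2}a^{-1}$ in case (A), and $\mu$ in case (B). The first relation defines an HNN extension of $G$. The second kills $G$.
\end{proof}

\section{The hyperbolic knots $K$ and the disks $D_n$}\label{sec:hyperbolic}

In this section we replace $K_1$ by a hyperbolic knot without losing the torus $\widehat F_1$. Concordances to hyperbolic knots are a familiar tool; see~\cite{AR,SW}. What we need in addition is that the concordance carry a given Seifert surface with it.

We use two results of Myers~\cite[Theorem~1.1 and Lemma~2.1]{Mye}, which we state for compact, connected, orientable $3$--manifolds. Such a manifold is \emph{excellent} if it is irreducible and boundary-irreducible, is not a ball, contains a two-sided proper incompressible surface, and has the property that every proper incompressible surface of Euler characteristic zero is boundary-parallel.
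\begin{itemize}
\item[(M1)] If $\partial M$ contains no spheres, then every proper arc in $M$ is homotopic rel endpoints to an arc with excellent exterior.
\item[(M2)] Suppose that cutting $M$ along a connected, two-sided, proper surface of negative Euler characteristic gives an excellent manifold $M'$. If the two copies of the surface and the closure of their complement in $\partial M'$ are incompressible in $M'$, then $M$ is excellent.
\end{itemize}
Since $\partial M'$ is incompressible, the last hypothesis of (M2) holds whenever no component of that complement is a disk.

\begin{proposition}\label{prop:conc}
Let $F_1$ be a genus one Seifert surface for a knot $K_1$. There are infinitely many hyperbolic knots $K$ admitting a concordance $C\subset S^3\times I$ from $K_1$ to $K$ with the following properties.
\begin{enumerate}
\item The concordance $C$ has only births and saddles.
\item There is an embedded $F_1\times I$ in $S^3\times I$ bounded by $F_1$, $C$, and a Seifert surface $F$ for $K$.
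\item If $E(C)$ is the exterior of $C$, then $\pi(K_1)\to\pi_1(E(C))$ is an isomorphism and $\pi(K)\to\pi_1(E(C))$ is onto.
\item The concordance $C$ followed by its reflection $\overline C$ is isotopic rel-boundary to $K_1\times I$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a nonseparating band $e\times[0,1]\subset F_1$, where $e$ is an arc and $e\times\{0,1\}\subset K_1$. Choose a ball $d\times[0,1]$ disjoint from $F_1$, where $d$ is a disk, and let $O$ be the annulus $\partial d\times[0,1]$. Let $\alpha_0$ be an arc from $e\times[0,1]$ to $O$ whose interior misses $F_1$ and the ball. By (M1), it is homotopic rel endpoints, in the exterior of $F_1\cup O$, to an arc $\alpha$ for which
$$M_0=S^3\setminus\nu(F_1\cup O\cup\alpha)$$
is excellent. Thicken $\alpha$ to a $1$--handle $b\times[0,1]$, where $b$ is a band from $e$ to $\partial d$, in such a way that the $[0,1]$ coordinates agree at both ends. Let $e'$ be the band sum of $e$ and $\partial d$ along $b$. Replacing $e\times[0,1]$ by $e'\times[0,1]$ turns $F_1$ into a new genus one surface $F$. Let $K=\partial F$. We first verify (1)--(4) for every choice of thickening.

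Consider the movie that starts with $F_1$, adds $O$ by passing through the ball $d\times[0,1]$, and then surgers along $b\times[0,1]$. Away from the chosen band, its trace is a product. Over the band, it is the product of $[0,1]$ with the disk traced out by $e$ under one birth and one saddle. So the trace is a copy of $F_1\times I$. The movie of boundaries is a concordance $C$ with two births, along $\partial d\times\{0,1\}$, and two saddles, along $b\times\{0,1\}$. This proves (1) and (2).

The cores of the two bands are homotopic, in the complement of $K_1\cup\partial O$, to parallel copies of $\alpha_0$, and these miss the interiors of the disks $d\times\{0,1\}$. The group $\pi_1(E(C))$ is obtained from $\pi(K_1)$ by adding a generator for each birth and a relation for each band. By the preceding sentence, each relation equates one of the new generators with an element of $\pi(K_1)$. This proves the first half of (3). The second half holds for every ribbon concordance~\cite{Gor}.

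The double $C\cup\overline C$ is obtained from the split union of $K_1\times I$ and two unknotted spheres by attaching two tubes, which follow the cores of the bands; compare~\cite{Zem}. In dimension four, the isotopy class of an oriented surface obtained by tubing depends only on the homotopy classes of the guiding arcs~\cite{Boy}. We may therefore replace $\alpha$ by $\alpha_0$. The tubes then miss the interiors of the balls bounded by the spheres, and the surface is isotopic to $K_1\times I$. This proves (4).

It remains to choose the thickening. Let $B$ be a small disk that cuts across $b\times[0,1]$, so that it meets $F$ in two arcs, and let $\eta=\partial B$. Let $M_1=S^3\setminus\nu(F\cup\eta)$. The complexes $F\cup B$ and $F_1\cup O\cup\alpha$ have isotopic regular neighborhoods, so cutting $M_1$ along the pair of pants $B\cap M_1$ gives $M_0$. The complement in $\partial M_0$ of the two copies of this surface consists of an annulus on $\partial\nu(\eta)$, together with an annulus and a twice-punctured torus on $\partial\nu(F)$. By (M2), the manifold $M_1$ is excellent.

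Next, cutting the exterior of $K\cup\eta$ along $F$ gives $M_1$. The complement of the two copies of $F$ in $\partial M_1$ consists of an annulus and a torus. Applying (M2) again, we find that this link exterior is excellent, and hence hyperbolic~\cite{Thu}. By Thurston's Dehn filling theorem, $1/j$--surgery on $\eta$ turns $K$ into a hyperbolic knot for all large $j$. The volumes of these knots converge to that of $K\cup\eta$ and are strictly smaller, so infinitely many of the knots are distinct. The surgery only adds full twists to the thickening of $\alpha$, so each of these knots satisfies (1)--(4).
\end{proof}

Apply Proposition~\ref{prop:conc} to the surface $F_1$ of Subsection~\ref{subsec:construction}, and fix any one of the resulting pairs $(K,C)$. The knot $K$ is hyperbolic and bounds $F$, so it has genus one. Define
$$D_n=R_n\cup C\subset B^4\cup(S^3\times I)=B^4.$$

\begin{proposition}\label{prop:Dn}
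The disks $D_n$ are ribbon disks for $K$, their exteriors are all diffeomorphic, and inclusion induces an isomorphism $\pi(R_n)\to\pi(D_n)$.
\end{proposition}

\begin{proof}
The disks are ribbon by Propositions~\ref{prop:Rn}(1) and~\ref{prop:conc}(1). The statement about groups follows from Proposition~\ref{prop:conc}(3) and van Kampen's theorem.

Let $W_C=E(C)\cup(D^2\times S^1\times I)$ be the cobordism from $Y_{K_1}$ to $Y_K$ obtained by $0$--surgery along $C$. By~\eqref{eq:Rn},
$$Z(D_n)=Z_0\cup_{\tau^n}(W_1\cup W_C).$$
Capping off the product in Proposition~\ref{prop:conc}(2) with $D^2\times\{\mathrm{pt}\}\times I$ gives a copy of $\widehat F_1\times I$ in $W_C$. Together with Proposition~\ref{prop:Rn}(2), this gives a copy of $T\times I$ that runs across $W_1\cup W_C$, starting at $T$. Now apply Lemma~\ref{lem:twist}.
\end{proof}

\section{The proof of Theorem~\ref{thm:top}}\label{sec:top}

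In this section we take $u=\mu$ and choose $w$ as in case (A). We distinguish the disks by the kernels of the maps induced by inclusion, as Meier and Miller do for the twist-spun disks themselves~\cite{MM}.

\begin{lemma}\label{lem:kernel}
The kernels of the maps $\pi(K)\to\pi(D_n)$ are pairwise distinct.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:conc}(3), the kernel for $D_n$ is the preimage of the kernel of $\pi(K_1)\to\pi(R_n)$ under a fixed surjection $\pi(K)\to\pi(K_1)$. So it suffices to consider the disks $R_n$.

Choose a basepoint in $\partial E(J)\times\{-1\}$ outside $H$. For $g\in G$, let $g_-$ be a representative loop in $E(J)\times\{-1\}$. Let $g_+$ be the corresponding loop in $E(J)\times\{1\}$, joined to the basepoint by a vertical arc. We may assume that $\omega_g=g_+g_-^{-1}$ misses $H$. The twist $\tau$ preserves $H$ because $u=\mu$, so every loop $\tau^k(\omega_g)$ lies in $Y_0\setminus H$. Since $H$ contains both $\gamma^*$ and $\Delta$, we can push these loops vertically across $W_1$ and regard them as elements of $\pi(K_1)$.

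The image of $\tau^k(\omega_g)$ in $\pi_1(Z_0)=G$ is $\mu^kg\mu^{-k}g^{-1}$. By~\eqref{eq:Rn}, the image of $\tau^m(\omega_g)$ in $\pi(R_n)$ is therefore
$$\mu^{m-n}g\mu^{n-m}g^{-1}\in G,$$
and $G$ is a subgroup of $\pi(R_n)$ by Proposition~\ref{prop:Rn}(4). This element is trivial if $m=n$. If $m\neq n$, it is nontrivial for some $g$, because no nonzero power of $\mu$ is central in $G$. Indeed, the center of a nontrivial knot group is trivial unless the knot is a torus knot, in which case it is generated by an element $\mu^{\pm pq}\lambda$ of the peripheral subgroup $\Z^2$~\cite[Chapter~6]{Kaw}. For such a $g$, the loop $\tau^m(\omega_g)$ dies in $\pi(R_m)$ but not in $\pi(R_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
Part (1) follows from Propositions~\ref{prop:Rn}(4) and~\ref{prop:Dn}. For part (2), note that $\pi(D\#S)$ is an amalgamated product of $\pi(D)$ and the group of $S$ over a meridian, so local knotting does not change the kernel of $\pi(K)\to\pi(D)$. A homeomorphism from $(B^4,D_m\#S)$ to $(B^4,D_n\#S')$ thus induces an automorphism of $\pi(K)$ that takes the kernel for $D_m$ to the kernel for $D_n$. The kernels are normal subgroups, and $\mathrm{Out}(\pi(K))$ is finite by Mostow--Prasad rigidity. By Lemma~\ref{lem:kernel}, they lie in infinitely many orbits. Choosing one disk from each orbit gives the required family.
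\end{proof}

\section{Finding exotic disks among the $D_n$}\label{sec:exotic}

From now on, $J$ is the figure-eight knot, $u=\lambda$, and $w$ is chosen as in case (B). For a closed, simply connected $4$--manifold $X$ with $b^+>1$, we write $\SW_X\in\Z[H_2(X)]$ for its Seiberg--Witten invariant and $\|X\|$ for the largest absolute value of a coefficient of $\SW_X$. We will use the following results.
\begin{itemize}
\item[(S1)] A $4$--manifold obtained from a Weinstein domain by attaching $1$--handles, and then $2$--handles along Legendrian knots with framing one less than the contact framing, is again a Weinstein domain; see~\cite{Gom98}.
\item[(S2)] Every closed contact $3$--manifold has a simply connected strong symplectic cap that contains a Gompf nucleus~\cite[Theorem~1.13]{EMM}.
\item[(S3)] If $X$ is symplectic, then $\SW_X\neq0$~\cite{Tau}. Connected sum with a homotopy $4$--sphere does not change $\SW_X$; see~\cite{KMT}.
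\item[(S4)] Let $\Theta\subset X$ be a homologically essential torus with simply connected complement that is a regular fiber of a cusp neighborhood. Let $X_\kappa$ be obtained by replacing $\Theta\times D^2$ with $E(\kappa)\times S^1$, so that the longitude of the knot $\kappa$ is glued to $\partial D^2$. Then $X_\kappa$ is simply connected and $\SW_{X_\kappa}=\SW_X\cdot\Delta_\kappa(t)$, where $t=\exp(2[\Theta])$~\cite{FS}.
\end{itemize}

\subsection{A cap for the exteriors}

\begin{proposition}\label{prop:cap}
There is a compact $4$--manifold $N$ with $\partial N=-Y_{K_1}$ such that each $X_n=Z(R_n)\cup N$ is simply connected with $b^+>1$, and $\|X_n\|\to\infty$ as $|n|\to\infty$.
\end{proposition}

The embedding of $Z_0$ in the proof, and the relation between $\tau$ and knot surgery, are due to Gompf~\cite{Gom17}. We give the details because we must also make room for the handles of $W_1$.

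\begin{proof}
\emph{Step 1: A surface in the Whitehead link exterior.}
Draw an unknot $U$ as the boundary of a long, flat, untwisted band whose two ends are clasped, and let $c$ be a small circle around the band. Then $U\cup c$ is the Whitehead link. Let $M=E(U)$, with meridian $m$ and longitude $l$. Surgery on $c$ with coefficient $1/n$ turns $M$ into the exterior of a twist knot $\kappa_n$ and preserves $m$ and $l$. For a fixed choice of sign,
$$\Delta_{\kappa_n}(t)=1\pm n(t-2+t^{-1}).$$

The obvious disk bounded by $c$ cuts $U$ into two hooks. Tubing this disk along the first hook gives a genus one Seifert surface $\Sigma\subset M$ for $c$. Let $x_1\subset\Sigma$ be a meridian of the tube. It is joined to a meridian of $U$ by an annulus $A_1$ inside the tube. The half of the band spanned by the first hook is pierced once by the second hook. It therefore gives an annulus $A_2$ that joins a curve $x_2\subset\Sigma$ to another meridian of $U$. The curves $x_1$ and $x_2$ meet once. The annuli leave $\Sigma$ on opposite sides, and their interiors are disjoint from $\Sigma$ and from each other. Let $\delta$ be an arc that leaves $c$ in the direction opposite to $\Sigma$ and runs to the part of $\partial M$ around the second hook, avoiding $A_1\cup A_2$ and not meeting $\Sigma$ again.

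\smallskip
\emph{Step 2: A Weinstein domain.}
Identify $M\times S^1$ with $T^2\times D^2$, where $T^2=m\times S^1$ and $\partial D^2=l$. Let $(\theta_1,\theta_2,\phi)$ be the corresponding coordinates on its boundary. As the unit cotangent bundle of $T^2$, this manifold is a Weinstein domain, with contact form $\cos\phi\,d\theta_1+\sin\phi\,d\theta_2$ on the boundary. We use the orientation given by this structure.

The $\theta_1$--circles in the tori $\phi=\pm\frac\pi2$ and the $\theta_2$--circles in the tori $\phi=0,\pi$ are Legendrian, and their contact framings are the framings given by these tori. The $\phi$--circles are also Legendrian. Choose the coordinates on $\partial M$ so that $A_1$ and $A_2$ end at $\phi=\frac\pi2$ and $\phi=-\frac\pi2$, and $\delta$ ends at $\phi=0$. Choose distinct points $s_1,s_2\in S^1$. Then $A_i\times\{s_i\}$ ends on a Legendrian curve $m_i$, and $\delta\times S^1$ ends on a Legendrian curve $v$. Attach Weinstein $2$--handles along $m_1$, along $m_2$, along a $\theta_2$--circle $v'$ at $\phi=\pi$, and along a $\phi$--circle disjoint from all four of $m_1,m_2,v,v'$. Call the result $\mathcal S_0$. No handle is attached near $v$ for now.

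\smallskip
\emph{Step 3: Embedding $Z_0$.}
The annulus $A_i\times\{s_i\}$ and the core of the handle on $m_i$ form a disk that meets the hypersurface $\Sigma\times S^1$ exactly in its boundary $x_i\times\{s_i\}$. The two disks are disjoint. The $S^1$ direction is normal to $A_i\times\{s_i\}$, and it gives both the surface framing of $x_i$ and the contact framing of $m_i$. So each disk is the core of a $2$--handle attached to one side of $\Sigma\times S^1$, with framing $-1$ relative to the surface framing. The two handles are on opposite sides.

Surgering $\Sigma\times S^1$ along these handles gives an embedded $3$--manifold $E\subset\mathcal S_0$. It is the mapping torus of the product of two Dehn twists of opposite signs, along $x_1$ and $x_2$. Hence $E$ is the figure-eight knot exterior, with longitude $c\times\{\mathrm{pt}\}$ and meridian $\{\mathrm{pt}\}\times S^1$. Identify a thin neighborhood $E\times[-1,1]$ with $Z_0$, reversing the interval if necessary to preserve orientations. Then $T=c\times S^1$.

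Near $T$, the manifold $Z_0$ is $\nu(\Sigma)\times S^1$, and $\tau$ is the product of a Dehn twist along $c\subset\partial\nu(\Sigma)$ with the identity of $S^1$. Cutting a $3$--manifold along a surface and regluing by the $n$th power of a Dehn twist is $\pm1/n$--surgery on the twisting curve, relative to the surface framing. For $c$, this framing is the Seifert framing. Thus, removing $Z_0$ and regluing it by $\tau^n$ replaces $M\times S^1$ with $E(\kappa_{\pm n})\times S^1$.

\smallskip
\emph{Step 4: Embedding $W_1$.}
The set $\nu(\delta)\times S^1$ is a product $H\times[0,1]$. It meets $Z_0$ in the solid torus $H\times\{0\}\subset Y_0$ of Subsection~\ref{subsec:construction}, and it meets $\partial\mathcal S_0$ in a neighborhood $H\times\{1\}$ of $v$. This product preserves the boundary orientations and takes the product framing of the core of $H$ to the contact framing of $v$. We may therefore identify $H\times\{1\}$ with a standard neighborhood of the zero section in $J^1(S^1)$, so that our diagrams become front projections.

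Measure $\tb$ relative to the zero framing. It is then the writhe of a front minus half its number of cusps. The horizontal front for $\gamma$ has $\tb(\gamma)=0$. Drawing the tips of the two hooks of $w$ as cusps gives a front with two positive crossings and two cusps, so $\tb(w)=1$.

Attach a Weinstein $1$--handle to $\mathcal S_0$ with one foot on $\gamma$ and one on $w$, and form the Legendrian connected sum $\rho$ through it. This removes a pair of cusps, exactly as in the usual formula $\tb(L\#L')=\tb(L)+\tb(L')+1$~\cite{EH}. So the contact framing of $\rho$ exceeds the sum of the zero framings by $2$. Stabilize $\rho$ once and attach a Weinstein $2$--handle along it. Its framing is the sum of the zero framings. Call the resulting Weinstein domain $\mathcal S$.

By Proposition~\ref{prop:Rn}(3), a collar of $Y_0$, together with $H\times[0,1]$ and these two handles, is a copy of $W_1$. We have thus embedded $Z_0\cup W_1$ in $\mathcal S$.

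\smallskip
\emph{Step 5: Closing up.}
Let $X$ be the closed symplectic manifold obtained by gluing the cap of (S2) to $\mathcal S$. The map $\pi_1(\partial\mathcal S)\to\pi_1(\mathcal S)$ is onto, so $X$ is simply connected. Let $\Theta=T^2\times\{0\}$. Together with the handles on $m_1$ and $v'$, the manifold $T^2\times D^2$ forms a cusp neighborhood with regular fiber $\Theta$. The handle on the $\phi$--circle gives a sphere that meets $\Theta$ once, so $\Theta$ is homologically essential and has simply connected complement. This sphere and $\Theta$ show that $b^+(\mathcal S)\geq1$. The nucleus in the cap then gives $b^+(X)\geq2$.

Let $N$ be the closure of $X\setminus(Z_0\cup W_1)$. By~\eqref{eq:Rn} and Step 3, the manifold $X_n=Z(R_n)\cup N$ is the result of knot surgery on $\Theta$ using $\kappa_{\pm n}$. By (S4), it is simply connected, and
$$\SW_{X_n}=\SW_X\pm n\,\SW_X\cdot(t-2+t^{-1}).$$
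The ring $\Z[H_2(X)]$ is an integral domain, $t\neq1$, and $\SW_X\neq0$ by (S3). So the coefficient of $n$ is nonzero, and $\|X_n\|\to\infty$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:main}}

Let $K$ be any of the infinitely many hyperbolic genus one knots of Section~\ref{sec:hyperbolic}. By Propositions~\ref{prop:Rn}(4) and~\ref{prop:Dn}, the disks $D_n$ are ribbon, their exteriors are diffeomorphic, and $\pi(D_n)\cong\Z$. This proves (1). Conway and Powell showed that any two homotopy-ribbon disks with the same boundary and with group $\Z$ are topologically isotopic rel-boundary~\cite[Theorem~1.2]{CP}. This proves (2).

For (3), suppose that $D_m\#S$ and $D_n\#S'$ are diffeomorphic rel-boundary. Stack $\overline C$ on both disks. By Proposition~\ref{prop:conc}(4), the disks $R_m\#S$ and $R_n\#S'$ are diffeomorphic rel-boundary. Lemma~\ref{lem:ext} then gives
$$Z(R_m\#S)\cup N\ \cong\ Z(R_n\#S')\cup N.$$
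The manifold on the left is obtained from $X_m$ by removing a neighborhood $S^1\times B^3$ of a meridian of $R_m$ and inserting the exterior $E(S)$ of the $2$--knot $S$. Since $X_m$ is simply connected, this circle can be isotoped into a ball. The manifold on the left is therefore the connected sum of $X_m$ with a homotopy sphere of the form $(S^2\times D^2)\cup E(S)$. The same reasoning applies on the right, so (S3) gives $\|X_m\|=\|X_n\|$.

By Proposition~\ref{prop:cap}, for each $n$ this equality holds for only finitely many $m$. Lemma~\ref{lem:pigeon} now provides infinitely many disks $D_n$, no two of which are LK-diffeomorphic. In particular, no two of them are smoothly isotopic modulo local knotting. \qed

\end{document}
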